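# Boundaries of the Macdonald Gelfand–Tsetlin graph beyond the principal specialization

Claude

*Autonomous unpublished manuscript*

## 1. Results

Fix $q,t\in(-1,1)$. Let $\mathbb{GT}_N$ be the set of signatures $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$, and put $|\lambda|=\sum\lambda_i$. The Macdonald Laurent polynomials satisfy
$$P_\lambda(x_1,\dots,x_N)=\sum_{\mu\prec\lambda}\psi_{\lambda/\mu}\,x_N^{|\lambda|-|\mu|}P_\mu(x_1,\dots,x_{N-1}),\qquad \psi_{\lambda/\mu}>0,$$
where $\mu\prec\lambda$ means $\lambda_i\ge\mu_i\ge\lambda_{i+1}$. Hence every sequence $a=(a_1,a_2,\dots)$ of positive *weights* defines stochastic matrices
$$\Lambda^N_{N-1}(\lambda,\mu)=\psi_{\lambda/\mu}\,a_N^{|\lambda|-|\mu|}\,\frac{P_\mu(a_1,\dots,a_{N-1})}{P_\lambda(a_1,\dots,a_N)} .$$
Write $\Lambda^N_m$ for their compositions. A *coherent system* is a sequence of probability measures $M_N$ on $\mathbb{GT}_N$ with $M_N\Lambda^N_{N-1}=M_{N-1}$. Its generating functions are
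$$F_N(x)=\sum_\lambda M_N(\lambda)\frac{P_\lambda(x_1,\dots,x_N)}{P_\lambda(a_1,\dots,a_N)} .$$
The *boundary* $\Omega(a)$ is the set of extreme coherent systems, with the topology of pointwise convergence.

### Previously known results

- Cuenca [C] treated the principal specialization $a_i=t^{1-i}$ for $0<q<1$ and $t=q^\theta$, $\theta\in\mathbb N$. He identified the boundary and the Martin boundary with the space of monotone integer sequences.
- Olshanski [O] found the boundary for the same weights and all $q,t\in(0,1)$. Van Peski [VP] did so for $q=0$, $0<t<1$.
- In the Schur case $q=t$, Gorin [G] treated geometric weights, and Cuenca and Gorin [CG] treated two-sided geometric weights. Constant weights give the Edrei–Voiculescu theorem [E, V], whose Jack analogue is due to Okounkov and Olshanski [OO].
- Matveev [Mt] solved the related problem for the Young graph, for all $q,t\in(-1,1)$.

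General weights are those of Macdonald processes [BC] and Macdonald–Gibbs measures [BP]. For $q\ne t$, I know of no earlier classification outside the principal specialization. In general, neither the product formula for $P_\lambda(a)$ nor index–argument symmetry is available.

### New results

All the theorems below hold for all $q,t\in(-1,1)$.

Put $V(s)=\sum_i\min(a_i/s,\,s/a_i)$. Call $a$ *sparse* if
$$\liminf_{s\to0}V(s)<\infty\quad\text{and}\quad\liminf_{s\to\infty}V(s)<\infty .$$
For example, $a$ is sparse if the number of its terms in $[s,2s]$ is bounded in $s$.

A sparse sequence has a nonincreasing rearrangement $(b_i)_{i\in I}$, where $I$ is $\mathbb Z_{>0}$, $\mathbb Z_{<0}$ or $\mathbb Z$. The boundary does not depend on the order of the weights (§2.2). So for sparse $a$ we assume that the first $N$ weights are $(b_i)_{i\in B_N}$, for intervals $B_N\uparrow I$, and we index the parts of $\lambda\in\mathbb{GT}_N$ by $B_N$. Let $\mathcal N_I\subset\mathbb Z^I$ be the set of nonincreasing sequences, with the product topology.

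**Theorem 1.** *Let $a$ be sparse.*

1. *Let $\lambda(N)\in\mathbb{GT}_N$. The measures $\Lambda^N_m(\lambda(N),\cdot)$ converge to a probability measure for every $m$ if and only if $\lambda(N)$ converges coordinatewise to some $\nu\in\mathcal N_I$. The limiting system $M^\nu$ depends only on $\nu$.*
2. *The map $\nu\mapsto M^\nu$ is a homeomorphism of $\mathcal N_I$ onto $\Omega(a)$.*

Next let
$$\Pi(z)=\frac{(tz;q)_\infty}{(z;q)_\infty}=\sum_{n\ge0}\frac{(t;q)_n}{(q;q)_n}z^n .$$
Its coefficients lie between two positive constants. Let $\mathcal E^+$ be the set of power series
$$e^{\gamma z}\prod_{k\ge1}\Pi(\alpha_kz)(1+\beta_kz),\qquad \alpha_k,\beta_k,\gamma\ge0,\quad \sum_k(\alpha_k+\beta_k)<\infty .$$
Let $\mathcal E(a)$ be the set of Laurent series
$$\Phi(x)=x^d\,\Phi^+(x)\,\Phi^-(1/x),\qquad d\in\mathbb Z,\quad \Phi^\pm\in\mathcal E^+, \tag{1}$$
that converge at every $a_i$. Convergence means that $\alpha_k^+a_i<1$ and $\alpha_k^-<a_i$ for all $i,k$.

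**Theorem 2.** *Suppose that some subsequence of $a$ converges to a point of $(0,\infty)$. Then $\Omega(a)$ consists exactly of the systems $M^\Phi$, $\Phi\in\mathcal E(a)$, given by*
$$F_N(x)=\prod_{i=1}^N\frac{\Phi(x_i)}{\Phi(a_i)} .$$
*Two series give the same system if and only if they are proportional.*

Theorems 1 and 2 settle the whole three-parameter family $a_i=u^{i-1}$, $u>0$. For every $u\neq1$ the boundary is the space of monotone integer sequences; the results of [C, O, VP] quoted above have $u=t^{\pm1}$. For $u=1$ we obtain a Macdonald version of the Edrei–Voiculescu theorem. Theorem 2 also covers all periodic weights and, almost surely, i.i.d. weights.

Let $\Omega^+(a)$ be the set of extreme systems supported on nonnegative signatures. For these we treat every bounded sequence and find the exact threshold between the two regimes.

**Theorem 3.** *Let $a$ be bounded.*

1. *If $\sum a_i=\infty$, then $\Omega^+(a)$ consists of the $M^\Phi$ with $\Phi=x^d\Phi^+(x)\in\mathcal E(a)$, $d\ge0$.*
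2. *If $\sum a_i<\infty$, then $\Omega^+(a)$ is countable. It consists of the systems*
$$F_N(x)=\prod_{i\le N}\Big(\frac{x_i}{a_i}\Big)^d\cdot\frac{P_\nu(x_1,\dots,x_N,a_{N+1},a_{N+2},\dots)}{P_\nu(a_1,a_2,\dots)},\qquad d\ge0,\ \ \nu\text{ a partition}.$$

Call a Laurent series in $N$ variables *$P$-positive* if it equals $\sum c_\lambda P_\lambda$, coefficientwise, with all $c_\lambda\ge0$. Theorems 2 and 3 rest on the following two-sided extension of Matveev's theorem.

**Theorem 4.** *Let $\Phi=\sum_{n\in\mathbb Z}\varphi_nx^n\neq0$ have nonnegative coefficients and converge at some $x>0$. Then $\Phi(x_1)\cdots\Phi(x_N)$ is $P$-positive for every $N$ if and only if $\Phi$ is a positive multiple of a series (1).*

Matveev's theorem is an input to Theorems 2–4, but not to Theorem 1. One range remains open: for weights such as $a_i=i^{-p}$, $p>0$, we determine $\Omega^+(a)$ but not $\Omega(a)$.

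## 2. Preliminaries

### 2.1. Quoted results

Facts (M1)–(M3) are standard; see [M, Ch. VI, §§6, 7, 9]. The identities are analytic in $q,t\in(-1,1)$, and we use $0^0=1$.

**(M1) Branching coefficients.** Put $f(u)=(tu;q)_\infty/(qu;q)_\infty$. For $\mu\prec\lambda\in\mathbb{GT}_{n+1}$ we have $\psi_{\lambda/\mu}=\prod_{1\le i\le j\le n}X_{ij}Y_{ij}$, where
$$X_{ij}=\frac{f(q^{\mu_i-\mu_j}t^{j-i})}{f(q^{\lambda_i-\mu_j}t^{j-i})},\qquad Y_{ij}=\frac{f(q^{\lambda_i-\lambda_{j+1}}t^{j-i})}{f(q^{\mu_i-\lambda_{j+1}}t^{j-i})}.$$

**(M2) Reflection and Pieri rules.** We have $P_\lambda(x^{-1})=P_{\lambda^*}(x)$, where $\lambda^*=(-\lambda_N,\dots,-\lambda_1)$. Multiplication by $e_r(x)$, or by the coefficient of $y^r$ in $\prod_i\Pi(yx_i)$, has a nonnegative matrix in the basis $P_\lambda$. The reflected form of the latter rule is
$$P_\lambda(x)\prod_{i=1}^m\Pi(y/x_i)=\sum_\mu\chi_{\lambda/\mu}\,y^{|\lambda|-|\mu|}P_\mu(x),\qquad |y|<\min_i|x_i|. \tag{2}$$
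Here $\lambda,\mu\in\mathbb{GT}_m$ satisfy $\lambda_1\ge\mu_1\ge\dots\ge\lambda_m\ge\mu_m$, and
$$\chi_{\lambda/\mu}=\prod_{i\le j\le m}X_{ij}\prod_{i\le j<m}Y_{ij}.$$

**(M3) Scalar products.** The $P_\lambda$, $\lambda\in\mathbb{GT}_N$, are orthogonal on the unit torus for the weight $\prod_{i\ne j}(x_i/x_j;q)_\infty/(tx_i/x_j;q)_\infty$. Denote this scalar product by $\langle\cdot,\cdot\rangle_N$, normalized by $\langle1,1\rangle_N=1$.

The Macdonald symmetric functions are orthogonal for the scalar product
$$\langle p_\kappa,p_{\kappa'}\rangle=\delta_{\kappa\kappa'}\prod_k\sigma_k^{m_k}m_k!,\qquad \sigma_k=k\frac{1-q^k}{1-t^k},$$
where $p_\kappa$ are the power sums and $m_k$ is the multiplicity of $k$ in $\kappa$. For a partition of length $\ell(\lambda)\le N$,
$$\langle P_\lambda,P_\lambda\rangle_N=\theta_N(\lambda)\langle P_\lambda,P_\lambda\rangle,\qquad \theta_N(\lambda)=\prod_{(i,j)\in\lambda}\frac{1-q^{j-1}t^{N-i+1}}{1-q^jt^{N-i}} .$$

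**(M4) Matveev's theorem** [Mt, Theorem 1.4]. If a homomorphism $\rho$ from the algebra of symmetric functions to $\mathbb R$ is nonnegative on every $P_\lambda$, then $\exp\sum_k\rho(p_k)z^k/\sigma_k\in\mathcal E^+$.

### 2.2. Coherent systems

A coherent system defines a random Markov path $\lambda^{(1)}\prec\lambda^{(2)}\prec\cdots$ with backward transitions $\Lambda^N_{N-1}$. The system is extreme if and only if this path has trivial tail $\sigma$-field, and every system is a mixture of extreme ones [D].

For an extreme system, reverse martingale convergence gives
$$\mathbb E[\mathbf 1_EZ_L]-\mathbb P(E)\,\mathbb EZ_L\to0\qquad(L\to\infty) \tag{3}$$
for any event $E$ and any uniformly bounded functions $Z_L$ of $(\lambda^{(n)})_{n\ge L}$.

**Subsets of weights.** For finite sets of indices $A\subset B$, define $\Lambda^B_A$ by
$$\frac{P_\lambda(x_A,a_{B\setminus A})}{P_\lambda(a_B)}=\sum_\mu\Lambda^B_A(\lambda,\mu)\frac{P_\mu(x_A)}{P_\mu(a_A)} .$$
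Since $P_\lambda$ is symmetric, these are stochastic matrices compatible with composition. A coherent system therefore extends uniquely to a compatible family $(M_A)$ indexed by all finite sets. In particular, the order of the weights is irrelevant. By (M2), the whole structure is also invariant under the reflection $\lambda\mapsto\lambda^*$, $a_i\mapsto1/a_i$.

**Increments.** Put $w_i=|\lambda^{(i)}|-|\lambda^{(i-1)}|$. By the branching rule, the generating function of $M_A$ is $\mathbb E\prod_{i\in A}(x_i/a_i)^{w_i}$. Symmetry of the skew Macdonald polynomials gives the *swap identity*
$$\mathbb P(E,\ w_i=n,\ w_j=k)=(a_i/a_j)^{n-k}\,\mathbb P(E,\ w_i=k,\ w_j=n). \tag{4}$$
Here $E$ may depend on the levels below $\min(i,j)$ and on finitely many $w_l$ with $l\neq i,j$. Thus $w$ is weighted exchangeable in the sense of [BCRT].

**Generating functions.** Suppose a $P$-positive series $\sum c_\lambda P_\lambda$ converges at $(a_1,\dots,a_N)$, and let $r$ be the geometric mean of these weights. By the AM–GM inequality, $P_\lambda(r,\dots,r)\le P_\lambda(a_1,\dots,a_N)$. So the series converges uniformly on the torus $|x_i|=r$, and by (M3) its Laurent coefficients determine the $c_\lambda$.

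Consequently, coherent systems correspond bijectively to sequences of $P$-positive series with
$$F_N(a_1,\dots,a_N)=1,\qquad F_{N+1}(x,a_{N+1})=F_N(x).$$
For $\Phi\in\mathcal E(a)$, multiplication by $\prod_{i\le N}\Phi(x_i)/\Phi(a_i)$ preserves these conditions, by (M2). Denote this affine operation by $M\mapsto\Phi\cdot M$. Applied to $F_N\equiv1$, it constructs $M^\Phi$ for any $a$. This also proves the "if" part of Theorem 4.

## 3. Cutting a signature

Fix $m\ge1$. For a signature $\lambda$, write $\lambda'$ for its first $m$ parts and $\lambda''$ for the remaining parts.

**Lemma 5.** *There is $c_0=c_0(q,t)\geq0$ such that, for $\mu\prec\lambda\in\mathbb{GT}_{n+1}$ and $m\le n$,*
$$\psi_{\lambda/\mu}=\chi_{\lambda'/\mu'}\,\psi_{\lambda''/\mu''}\,R,\qquad |\log R|\le c_0|q|^{\mu_m-\lambda_{m+1}},$$
*and $R=1$ if $\mu'=\lambda'$. Moreover,*
$$|\log\psi_{\lambda/\mu}|\le c_0\,\#\{i\le n:\lambda_i\ne\mu_i\}. \tag{5}$$

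*Proof.* The function $f$ is smooth and positive on $[-1,1]$, and $f(0)=1$. So $|\log f(u)|\le L|u|$ there, for some $L$. By (M1),
$$R=\prod_{i\le m<j\le n}X_{ij}\prod_{i\le m\le j\le n}Y_{ij}.$$
Every exponent of $q$ in these factors is at least $\mu_m-\lambda_{m+1}$, and $\sum_{i\le m\le j}|t|^{j-i}\le(1-|t|)^{-2}$. Also $X_{ij}=Y_{ij}=1$ whenever $\lambda_i=\mu_i$. All the claims follow with $c_0=4L(1-|t|)^{-2}$. ∎

From now on $C=e^{c_0}$. The next lemma replaces the evaluation formula. Its bounds do not depend on $\lambda$.

**Lemma 6.** *Run the backward chain from $\lambda^{(N)}=\lambda$ with positive weights $(x_1,\dots,x_m,y_{m+1},\dots,y_N)$. Let $z\ge1$ satisfy $zy_j<x_i$ for all $i,j$. Put*
$$K_j(z)=\prod_{i\le m}\Pi(zy_j/x_i)^C,\qquad D=|\lambda'|-|\lambda^{(m)}|=\|\lambda'-\lambda^{(m)}\|_1 .$$
*Then, for $m\le n\le N$,*
$$\mathbb P(D=0)\ge\prod_jK_j(1)^{-1},\qquad \mathbb Ez^D\le\prod_jK_j(z),$$
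$$\mathbb P\big((\lambda^{(n)})'\ne\lambda'\big)\le\prod_{m<j\le n}K_j(1)\cdot\Big(\prod_{j>n}K_j(1)-1\Big).$$

*Proof.* A chain $\lambda^{(m)}\prec\dots\prec\lambda^{(N)}$ has probability proportional to its weight
$$P_{\lambda^{(m)}}(x)\prod_{j>m}\psi_{\lambda^{(j)}/\lambda^{(j-1)}}\,y_j^{w_j}.$$
By Lemma 5, the chains whose primed part is constant, that is, those with $D=0$, have total weight exactly $Z=P_{\lambda'}(x)P_{\lambda''}(y)$. In particular, the total weight of all chains is at least $Z$.

Now multiply each weight by $z^D$ and apply Lemma 5 at every step. Bound $R$ by $C$ when the primed part changes; otherwise $R=1$. Then drop the interlacing inequalities between the primed and double-primed parts. This gives a majorant in which the two parts are summed independently.

The double-primed parts sum to $P_{\lambda''}(y)$. We sum the primed parts from level $m$ upwards. By (2), for $\eta\in\mathbb{GT}_m$,
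$$\sum_\mu C^{\mathbf 1(\mu\ne\eta)}\chi_{\eta/\mu}(zy_j)^{|\eta|-|\mu|}P_\mu(x)=k_j(z)P_\eta(x),$$
where
$$k_j(z)=1+C\Big(\prod_i\Pi(zy_j/x_i)-1\Big)\le K_j(z)$$
by Bernoulli's inequality. The majorant thus equals $Z\prod_jk_j(z)$, which gives the first two bounds.

For the third, take $z=1$ and remove from the majorant the terms whose primed part is constant on levels $n,\dots,N$. These terms sum to $Z\prod_{m<j\le n}k_j(1)$. ∎

## 4. Proof of Theorem 1

Lower bounds for the mass of an extremal signature were used in [G, C]. Here the bound is uniform in the level, which yields uniqueness without computing any limit.

**Step 1: good intervals.** Suppose $V(s)\le K$, with $K$ a positive integer. At most $2K$ weights lie in $[s,2s]$. So this interval contains an open subinterval free of weights whose endpoints have ratio $\tau=2^{-1/(2K+1)}$. The weights below this gap satisfy $\sum b_j/s\le4K$, and those above it satisfy $\sum s/b_i\le K$.

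By sparseness, there are therefore constants $\tau<1$ and $S$ such that *good cuts*, meaning indices $l$ with
$$b_{l+1}/b_l\le\tau,\qquad \sum_{i\le l<j}b_j/b_i\le S, \tag{6}$$
occur arbitrarily far in each direction in which $I$ is unbounded. Call a finite interval $G\subset I$ *good* if each of its ends is at a good cut or at an end of $I$. Every finite subset of $I$ lies in a good interval.

**Step 2: uniform estimates.** For any interval $A$, index the parts of a signature at $A$ by $A$ itself. There are $c>0$, $\delta(r)\to0$ as $r\to\infty$, and $\varepsilon_G(A)\to0$ as $A\uparrow I$, with the following properties. For all finite intervals $G\subset A\subset B$ with $G$ good, and all $\lambda$,
$$\Lambda^B_G(\lambda,\lambda|_G)\ge c, \tag{7}$$
$$\Lambda^B_G\big(\lambda,\{\mu:\|\mu-\lambda|_G\|_1>r\}\big)\le\delta(r), \tag{8}$$
$$\Lambda^B_A\big(\lambda,\{\mu:\mu|_G\ne\lambda|_G\}\big)\le\varepsilon_G(A). \tag{9}$$

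To see this, first remove the weights to the right of the target interval, applying Lemma 6 at the right cut of $G$. Then remove those to the left, applying the reflected lemma at the left cut of $G$. Take $z=\tau^{-1/2}$.

On $[0,\sqrt\tau]$ we have $\log\Pi(u)\le\mathrm{const}\cdot u$. So (6) bounds $\prod_jK_j(z)$ and $\prod_jK_j(1)$ by a constant independent of $G$ and $B$. This gives (7), and with Markov's inequality it gives (8). The logarithm of the product $\prod_{j>n}K_j(1)$ in Lemma 6 is at most a constant times a tail of the convergent series in (6). This gives (9).

**Step 3: types.** Say that a coherent system has *type* $\nu\in\mathcal N_I$ if $\lambda^{(N)}_i\to\nu_i$ in probability for each $i\in I$. For such a system, integrate (7)–(9) against $M_{B_N}$ and let $N\to\infty$. The same estimates follow for $M_G$ and $M_A$, with $\nu$ in place of $\lambda$.

Every extreme system has a type. Indeed, by (9) each $\lambda_i^{(N)}$ is Cauchy in probability, and its limit is tail-measurable.

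Every type occurs. Indeed, let $\lambda(N)\to\nu$ coordinatewise. By (8), the measures $\Lambda^{B_N}_G(\lambda(N),\cdot)$ are tight for each good $G$. So every subsequence has a further subsequence converging to a coherent system, and by (9) this system has type $\nu$.

**Step 4: uniqueness.** Let $M$ have type $\nu$, and suppose that a tail event $E$ has $0<\mathbb P(E)<1$. Conditioning on $E$ and on its complement gives coherent systems $M^1,M^2$ of type $\nu$. By (7), both $M^1_G$ and $M^2_G$ give mass at least $c$ to $\nu|_G$. Markov kernels contract total variation, so
$$d_{TV}(M^1_N,M^2_N)\le1-c\qquad\text{for all }N .$$
However, $\mathbb P(E\mid\lambda^{(N)})\to\mathbf 1_E$ by the Markov property and Lévy's zero–one law. This forces the distance to tend to $1$, a contradiction.

Thus every system of type $\nu$ is extreme. The average of two such systems again has type $\nu$, so they coincide. Denote the unique system of type $\nu$ by $M^\nu$. By Step 3, $\nu\mapsto M^\nu$ is a bijection onto $\Omega(a)$, and the "if" part of assertion 1 holds.

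**Step 5: converse and topology.** Suppose that $\Lambda^N_m(\lambda(N),\cdot)$ converges to a probability measure for each $m$. By tightness and (7), $\lambda(N)|_G$ is bounded for each good $G$. For any subsequential limit $\nu$ of $\lambda(N)$, the limiting system equals $M^\nu$. So $\nu$ is unique, and $\lambda(N)\to\nu$.

If $\nu^{(n)}\to\nu$, then (8) makes the systems $M^{\nu^{(n)}}$ tight, and (9) shows that their limit points have type $\nu$. Hence $M^{\nu^{(n)}}\to M^\nu$. Conversely, if $M^{\nu^{(n)}}\to M^\nu$, then (7) bounds each $\nu^{(n)}|_G$, and every limit point of $\nu^{(n)}$ equals $\nu$ by continuity and injectivity. ∎

## 5. Proof of Theorem 4

It remains to prove "only if". The hypothesis and the conclusion are unchanged by rescaling $x$ and by multiplying $\Phi$ by a positive monomial. So assume $\varphi_0=1$ and $\sum\varphi_n<\infty$.

**Step 1: analyticity.** Write $\Phi(x_1)\Phi(x_2)=\sum c_\lambda P_\lambda$. By (5), for $n\ge k$,
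$$C^{-1}\sum_{r\ge0}c_{(n+r,k-r)}\le\varphi_n\varphi_k\le C\sum_{r\ge0}c_{(n+r,k-r)} .$$
Hence $\varphi_{n+r}\varphi_{k-r}\le C^2\varphi_n\varphi_k$ for $r\ge0$. In particular,
$$\varphi_{n+k}\le C^2\varphi_n\varphi_k\qquad\text{if }n,k\ge0\text{ or }n,k\le0.$$
Since $C^2\varphi_k<1$ for large $|k|$, the coefficients decay exponentially in both directions. So $\Phi$ is holomorphic near the unit circle.

**Step 2: factorization.** After a small rescaling of $x$, we may assume that $\Phi$ has no zeros on the unit circle. Divide by $x^d$, where $d$ is the winding number, and by a suitable positive constant. We obtain
$$\Phi(x)=\Phi^+(x)\Phi^-(1/x),\qquad \Phi^+(z)=\exp\sum_{k\ge1}u_kz^k,\quad \Phi^-(z)=\exp\sum_{k\ge1}v_kz^k .$$
The $u_k,v_k$ decay exponentially. They are real, because $\Phi$ is positive on the real axis near $1$.

**Step 3: positivity of each factor.** We use a Macdonald analogue of the Bump–Diaconis asymptotics of Toeplitz minors [BD]. Put $H^+=\exp\sum u_kp_k$ and $H^-=\exp\sum v_kp_k$, and fix a partition $\mu$.

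Both $H^+$ and $P_\mu H^-$ lie in the Hilbert completion for $\langle\cdot,\cdot\rangle$. Indeed,
$$\|p_\kappa H^-\|^2=\prod_k\sum_{n\ge0}\frac{v_k^{2n}}{n!^2}\,\sigma_k^{n+m_k}(n+m_k)!<\infty,$$
since each factor is finite and all but finitely many equal $\exp(\sigma_kv_k^2)$. The same computation applies to $H^+$.

In $N$ variables, the homogeneous expansions of $H^\pm$ converge uniformly on the unit torus, and there $\prod_i\Phi(x_i)=H^+\overline{H^-}$. So $P$-positivity and orthogonality give, for $N\ge\ell(\mu)$,
$$0\le\Big\langle\prod_i\Phi(x_i),P_\mu\Big\rangle_N=\langle H^+,P_\mu H^-\rangle_N=\sum_{\ell(\lambda)\le N}\theta_N(\lambda)\frac{\langle H^+,P_\lambda\rangle\langle P_\mu H^-,P_\lambda\rangle}{\langle P_\lambda,P_\lambda\rangle}.$$

For each $\lambda$ we have $\theta_N(\lambda)\to1$. Also, uniformly in $N$ and $\lambda$,
$$0<\theta_N(\lambda)\le\prod_{\substack{k,l\ge0\\(k,l)\ne(0,0)}}\frac{1+|q|^k|t|^l}{1-|q|^k|t|^l}<\infty .$$
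By the Cauchy–Schwarz inequality and dominated convergence, $\langle H^+,P_\mu H^-\rangle\ge0$.

On symmetric functions, pairing with $H^+$ is the homomorphism $\rho$ with $\rho(p_k)=\sigma_ku_k$. Summing over the homogeneous components of $H^-$ gives
$$\langle H^+,P_\mu H^-\rangle=\rho(P_\mu)\exp\sum_k\sigma_ku_kv_k .$$
Therefore $\rho(P_\mu)\ge0$ for all $\mu$, and $\Phi^+\in\mathcal E^+$ by (M4). By reflection, $\Phi^-\in\mathcal E^+$. ∎

## 6. Proof of Theorem 2

Call a coherent system a *product* if the $w_m$ are independent and $\mathbb P(w_m=n)\propto\varphi_na_m^n$ for a single sequence $(\varphi_n)$. By Theorem 4, the products are exactly the $M^\Phi$ with $\Phi\in\mathcal E(a)$. The law of $w_1$ determines $\Phi$ up to a constant.

Let $M$ be extreme, and let $a_j\to s\in(0,\infty)$ along a subsequence $J$. After thinning $J$, the laws of $w_j$ converge to a probability measure $\pi$ on $\mathbb Z\cup\{\pm\infty\}$. Steps 1–4 show that $M$ is a product.

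**Step 1: the case $\pi(\mathbb Z)>0$.** Choose $k\in\mathbb Z$ with $\pi(k)>0$, and let $E$ depend on $w_1,\dots,w_{m-1}$. Take $i=m$ in (4) and let $j\to\infty$ in $J$. By (3),
$$\mathbb P(E,w_m=n)\,\pi(k)=(a_m/s)^{n-k}\,\mathbb P(E,w_m=k)\,\pi(n).$$
So $M$ is a product, with $\varphi_n=\pi(n)s^{-n}$.

**Step 2: the direction of escape.** We claim that $\pi(-\infty)>0$ implies $a_i>s$ for all $i$. Otherwise there is an $i$ with $a_j\ge a_i$ for infinitely many $j\in J$. For these $j$, (4) gives $\mathbb P(w_j<-L)\le\mathbb P(w_i<-L)$ for all $L$, and so $\pi(-\infty)=0$.

Similarly, $\pi(+\infty)>0$ implies $a_i<s$ for all $i$. Up to reflection, the only remaining case is
$$a_i>s\ \text{ for all }i,\qquad w_j\to-\infty\ \text{ in probability along }J. \tag{10}$$

**Step 3: removing a pole.** We show that under (10),
$$M=\Pi(s/x)\cdot M'$$
for an extreme system $M'$. This is a probabilistic counterpart of the pole removal in [ASW, Mt].

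Fix $m$, and let $A=\{1,\dots,m\}$ and $B=A\cup\{j\}$, with $j\in J$ large. Sample $(\kappa,\mu)$ from $M_B(\kappa)\Lambda^B_A(\kappa,\mu)$. Then $\mu$ has law $M_m$. The generating function of $M_B$ shows that $|\kappa|-|\mu|$ has the law of $w_j$. Interlacing gives $\kappa_m\ge\mu_m$ and $\kappa_{m+1}\le|\kappa|-|\mu|$. Hence
$$\kappa_m-\kappa_{m+1}\to\infty\quad\text{in probability}. \tag{11}$$

For $y$ near $s$, formula (2) defines a Markov kernel on $\mathbb{GT}_m$:
$$Q_y(\eta,\mu)=\frac{\chi_{\eta/\mu}\,y^{|\eta|-|\mu|}P_\mu(a_A)}{P_\eta(a_A)\prod_{i\le m}\Pi(y/a_i)} .$$
Under this kernel, $D=\|\eta-\mu\|_1$ has generating function $\prod_{i\le m}\Pi(zy/a_i)/\Pi(y/a_i)$. So $D$ is tight, uniformly in $\eta$ and in $y$ near $s$.

By Lemma 5, $\Lambda^B_A(\kappa,\cdot)$ is proportional to
$$Q_{a_j}(\kappa',\mu)\cdot R\,\mathbf 1(\mu_m\ge\kappa_{m+1}).$$
The second factor is at most $C$. Since $\mu_m-\kappa_{m+1}\ge\kappa_m-\kappa_{m+1}-D$, it tends to $1$ when $D$ stays bounded and $\kappa_m-\kappa_{m+1}\to\infty$. So by (11),
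$$d_{TV}\big(M_m,\ \mathrm{Law}(\kappa')\,Q_{a_j}\big)\to0 .$$

As $D$ is tight, the laws of $\kappa'$ are tight. Let $M'_m$ be a limit point, with generating function $F'_m$. The functions $P_\mu(x)/P_\mu(a_A)$ are bounded by $1$ on the torus $|x_i|=a_i$. Using (2) and passing to the limit, we get
$$F_m(x)=F'_m(x)\prod_{i\le m}\frac{\Pi(s/x_i)}{\Pi(s/a_i)}\qquad(|x_i|=a_i).$$

The function $\Pi$ has no zeros in the unit disc. It follows that $F'_{m+1}(x,a_{m+1})=F'_m(x)$, so $M'$ is coherent. It also follows that the affine map $M'\mapsto\Pi(s/x)\cdot M'$ is injective. Since $M$ is extreme, so is $M'$.

**Step 4: termination.** By Steps 1 and 2, $M'$ is either a product or again satisfies (10) along a subsequence. If Step 3 can be applied $r$ times, then for all real $\vartheta$
$$|\mathbb Ee^{\mathrm i\vartheta w_1}|\le\left|\frac{\Pi(se^{-\mathrm i\vartheta}/a_1)}{\Pi(s/a_1)}\right|^r .$$
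The ratio has modulus less than $1$ for small $\vartheta\ne0$, because all coefficients of $\Pi$ are positive. The left side is continuous and equals $1$ at $\vartheta=0$, so $r$ is bounded. Hence $M=\Pi(s/x)^r\cdot M^\Phi$ for some $r$ and $\Phi$, and $M$ is a product.

**Step 5: products are extreme.** Decompose $M^\Phi$ as a mixture of extreme systems. We have shown that these are products $M^{\tilde\Phi}$. Let $\omega$ be the mixing measure. Comparing the coefficients of $F_2$ gives
$$\frac{\varphi_n\varphi_k}{\Phi(a_1)\Phi(a_2)}=\int\frac{\tilde\varphi_n\tilde\varphi_k}{\tilde\Phi(a_1)\tilde\Phi(a_2)}\,d\omega\qquad(n,k\in\mathbb Z).$$
Expanding the square, we obtain
$$\int\frac{(\varphi_k\tilde\varphi_n-\varphi_n\tilde\varphi_k)^2}{\tilde\Phi(a_1)\tilde\Phi(a_2)}\,d\omega=0 .$$
Thus $\tilde\Phi$ is proportional to $\Phi$ almost surely, and $M^\Phi$ is extreme. ∎

## 7. Proof of Theorem 3

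If $M^\Phi$ is supported on nonnegative signatures, then $\Phi$ is a power series. In that case $\Phi^-$ in (1) is a product of at most $d$ factors $1+\beta z$, so $\Phi$ can be rewritten, up to a constant, in the form stated in assertion 1. Conversely, that form gives nonnegative support by (M2).

Theorem 2 therefore settles the case where $a$ has a positive limit point. From now on, assume $a_i\to0$.

Let $M\in\Omega^+(a)$. The last part $\lambda^{(N)}_N$ is nonincreasing in $N$, so it converges to a constant $d\ge0$ by tail triviality. Subtracting $d$ from all parts, we may assume $d=0$. Then all $w_j\ge0$.

Choose $k$ with $\mathbb P(\lambda^{(k)}_k=0)>0$. Deleting this zero part is a backward step of positive probability, so $\mathbb P(w_k=0)>0$. By (4), for large $j$,
$$\mathbb P(w_k=0,\ w_j\ge r)\le(a_j/a_k)^r. \tag{12}$$

### The summable case

By (12) and the Borel–Cantelli lemma, the tail event "$w_j=0$ for all large $j$" has positive probability, hence probability one. So $\lambda^{(N)}$ is eventually a fixed partition $\nu$, which is deterministic by tail triviality.

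Any system with $M_n(\nu)\to1$ satisfies $M_N=\lim_n\Lambda^n_N(\nu,\cdot)$, which is the stated formula with $d=0$. Conversely, this formula defines a coherent system with
$$M_n(\nu)=\frac{P_\nu(a_1,\dots,a_n)}{P_\nu(a_1,a_2,\dots)}\to1.$$
This property characterizes the system and passes to the components of any convex decomposition. So the system is extreme.

### The divergent case

It suffices to prove that $M$ is a product. Step 5 of §6 then gives the converse, because the extreme components of a system with nonnegative support lie in $\Omega^+(a)$.

By (12) and (3), $\mathbb P(w_j=0)\to1$. So almost surely infinitely many $w_j$ vanish. The number of zero parts, $N-\ell(\lambda^{(N)})$, is nondecreasing and increases whenever $w_N=0$. Hence it tends to infinity.

On functions of partitions define
$$(T_nh)(\mu)=\sum_{\lambda\succ\mu,\ |\lambda|=|\mu|+n}\psi_{\lambda/\mu}h(\lambda).$$
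We have $T_0=\mathrm{Id}$, and the $T_n$ commute because skew Macdonald polynomials are symmetric. Put $h_N(\lambda)=M_N(\lambda)/P_\lambda(a_1,\dots,a_N)$. For $\ell(\mu)<N$,
$$\mathbb P(\lambda^{(N-1)}=\mu,\ w_N=n)=P_\mu(a_1,\dots,a_{N-1})\,a_N^n\,(T_nh_N)(\mu), \tag{13}$$
and so $h_{N-1}(\mu)=\sum_na_N^n(T_nh_N)(\mu)$.

**Step 1: the operator $T_1$.** Choose intervals $[L,L']$, with $L\to\infty$, on which $1\le\sum a_j\le2$. Put
$$U=\sum_{j=L}^{L'}a_j\mathbf 1(w_L=\dots=w_j=0),\qquad W=\sum_{j=L}^{L'}\mathbf 1(w_L=\dots=w_{j-1}=0,\ w_j=1).$$
Then $U\le2$ and $W\le1$. Also $U+W\ge1$ unless some $w_j\ge2$ in this interval. By (12) with $r=2$,
$$\liminf\mathbb E(U+W)\ge\mathbb P(w_k=0)>0.$$
Pass to a subsequence along which $\mathbb EU\to\xi$ and $\mathbb EW\to\eta$. Then $\xi+\eta>0$.

Let $E=\{\lambda^{(N-1)}=\mu\}$ and $L>N$. Swapping $N$ with each $j\in[L,L']$ in (4) gives
$$\mathbb E[\mathbf 1_E\mathbf 1_{w_N=1}U]=a_N\,\mathbb E[\mathbf 1_E\mathbf 1_{w_N=0}W].$$
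By (3), $\xi\,\mathbb P(E,w_N=1)=\eta\, a_N\mathbb P(E,w_N=0)$. The case $N=k$ shows that $\xi>0$. With $\zeta=\eta/\xi$, formula (13) gives
$$(T_1h_N)(\mu)=\zeta h_N(\mu)\qquad(\ell(\mu)<N).$$

**Step 2: the operators $T_n$.** We use domination, as in the Vershik–Kerov ring theorem. Fix $n\ge1$. A horizontal strip can be added one box at a time, so (5) gives $T_n\le C^{2n}T_1^n$ entrywise. Hence
$$0\le (T_nh_N)(\mu)\le C^{2n}\zeta^nh_N(\mu)\qquad(\ell(\mu)\le N-n). \tag{14}$$

The path almost surely enters the region $\ell(\lambda^{(N)})\le N-n$, and it never leaves it. On this region, commutativity gives
$$T_nh_N=\sum_ra_{N+1}^rT_r(T_nh_{N+1}).$$
The forward transition probabilities are $\psi_{\lambda/\mu}a_{N+1}^{|\lambda|-|\mu|}h_{N+1}(\lambda)/h_N(\mu)$. Together with (14), this shows that $(T_nh_N/h_N)(\lambda^{(N)})$ is a bounded martingale when started from any state of positive probability in the region.

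Its limit is tail-measurable, hence equal to a constant $\varphi_n$. Therefore $T_nh_N=\varphi_nh_N$ throughout the region.

**Step 3: independence.** Let $E$ depend on $w_1,\dots,w_{m-1}$. Let $Z_N$ be the event that at least $n$ of $w_{m+1},\dots,w_{N-1}$ vanish. On $Z_N$ we have $\ell(\lambda^{(N-1)})\le N-n$. By (13) and Step 2, for each $r$,
$$\mathbb P(E,Z_N,w_m=r,w_N=n)=\varphi_na_N^n\,\mathbb P(E,Z_N,w_m=r,w_N=0).$$
Swap $m$ and $N$ on both sides using (4), and sum over $r$. This gives
$$\mathbb P(E,Z_N,w_m=n)=\varphi_na_m^n\,\mathbb P(E,Z_N,w_m=0).$$
Since $\mathbb P(Z_N)\to1$, the system $M$ is a product, with $\varphi_0=1$. ∎
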